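\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsthm,amsfonts,amsmath}
\usepackage[lmargin=30mm,rmargin=30mm,tmargin=30mm,bmargin=30mm]{geometry}
\renewcommand{\baselinestretch}{1.12}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\CP}[2]{\ensuremath{#1\,\square\,#2}}
\newcommand{\tw}[1]{\ensuremath{\textup{\textsf{tw}}(#1)}}
\newcommand{\Z}{\mathbb{Z}}
\begin{document}
\title[Minimum Treewidth of Products of $k$-Connected Graphs]{The Minimum Treewidth of a Cartesian Product\\ of $k$-Connected Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For all $n>k\geq1$ we determine the minimum treewidth of the cartesian product of two $k$-connected graphs with at least $n$ vertices each. It equals $kn-\binom k2+\binom d2$, where $d$ is the distance from $n$ to the nearest multiple of $k$, except that it is one smaller when $\max\{3k/2,4\}\leq n\leq 2k$. The best previous lower bound was $k(n-2k+2)$. The known values of the treewidth of square planar grids, toroidal grids and rook's graphs follow as special cases.
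\end{abstract}

\maketitle

Treewidth measures how far a graph is from being a tree, and the standard example of a graph with large treewidth is the $n\times n$ grid. The grid is the cartesian product of two paths, but the lower bound on its treewidth needs very little from the factors: the product of any two connected graphs with at least $n\geq2$ vertices has treewidth at least $n$; see \cite{DMWW} for a proof.

Wood \cite{Wood} showed that if both factors are $k$-connected, then the treewidth is at least $k(n-2k+2)-1$, and suggested that the dependence on $k$ could be improved. Kaul \cite{Kaul} observed that Wood's proof, together with a lemma of Aidun et al.\ \cite{Aidun}, gives $k(n-2k+2)$. Sharper results are known for particular factors. Lucena \cite{Lucena} determined the treewidth of the product of two copies of $K_n$, and Gima, Morimoto, Okada and Otachi \cite{Gima} recently did so for two copies of $C_n$, building on \cite{EW,KOO}. See \cite{HW,Kaul,KOY} for bounds in terms of other parameters of the factors. This paper finds the best possible bound in Wood's theorem for every $k$ and $n$. We begin with the definitions.

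The \emph{cartesian product} \CP{G}{H} has vertex set $V(G)\times V(H)$, and two of its vertices are adjacent if they agree in one coordinate and are adjacent in the other. For $w\in V(H)$, the \emph{row} $G_w$ is the copy of $G$ induced by $V(G)\times\{w\}$. For $v\in V(G)$, the \emph{column} $H_v$ is the copy of $H$ induced by $\{v\}\times V(H)$. A \emph{line} is a row or a column. A $k$-connected graph has more than $k$ vertices, so nothing is lost by assuming that $n>k$.

A \emph{tree decomposition} of a graph assigns a \emph{bag} of vertices to each node of a tree, so that the ends of each edge share a bag, and the bags containing any given vertex form a non-empty subtree. It is a \emph{path decomposition} if the tree is a path. The \emph{treewidth} \tw{G} is the least $p$ such that $G$ has a tree decomposition with bags of size at most $p+1$. We use the following normal form.

\begin{theorem}[\cite{Bodlaender}]\label{thm:smooth}
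Every graph of treewidth $p$ has a tree decomposition in which each bag has exactly $p+1$ vertices, and adjacent bags share exactly $p$ vertices.
\end{theorem}

Call a pair $(k,n)$ \emph{exceptional} if $\max\{3k/2,4\}\leq n\leq 2k$. Our result is as follows.

\begin{theorem}\label{thm:main}
Let $n>k\geq1$, let $d$ be the distance from $n$ to the nearest multiple of $k$, and let
\[N:=kn-\binom k2+\binom d2 .\]
If $G$ and $H$ are $k$-connected graphs with at least $n$ vertices each, then
\[\tw{\CP GH}\geq\begin{cases}N-1&\text{if $(k,n)$ is exceptional,}\\ N&\text{otherwise.}\end{cases}\]
For all $k$ and $n$, equality holds for some $k$-connected $n$-vertex graph $G=H$.
\end{theorem}

We prove the lower bound first. As in \cite{Wood}, we separate the lines that have fewer than $k$ vertices in a given set from those that have at least $k$. We also count the vertices forced into the set where lines of the first kind cross, a count familiar from products of complete graphs \cite{Lucena,HarveyWood}. These two ideas account for $kn-\binom k2$. The term $\binom d2$ comes from uncrossing the separations of the remaining lines, and the last unit comes from a study of equality.

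The case $k=1$ is the result quoted in the first paragraph. So fix $k\geq2$ and graphs $G$ and $H$ as in Theorem~\ref{thm:main}, and let $\Gamma:=\CP GH$. For an integer $R$, define
\[g(R):=k(n-R)+\frac{R(R+1)}2=kn-\binom k2+\frac{(R-k)(R-k+1)}2 .\]

\begin{lemma}\label{lem:g}
Let $R$ be an integer, and let $s\in\{0,\dots,k-1\}$ satisfy $s\equiv n-R\pmod k$.
\begin{enumerate}
\item[(a)] If $s\leq1$ then $g(R)\geq N$. Equality implies $R\leq k$ when $s=0$, and $R\geq k-1$ when $s=1$.
\item[(b)] If $s\geq2$ then $g(R)+(s-1)\nu\geq N$, where $\nu:=\min\{\frac{k-s}2,\frac R2-\frac k4\}$.
\item[(c)] If $R\geq\min\{n,3k/2\}$ then $g(R)>N$. Also $g(0)>N$, and $g(1)=N$ only if $k=2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $u:=R+s-k$. Then $u\equiv n\pmod k$, so $|u|\geq d$. The last term of $g(R)$ is $u(u+1)/2$ if $s=0$, and is $u(u-1)/2$ if $s=1$. Both are at least $\binom{|u|}2$, the first strictly if $u>0$ and the second strictly if $u<0$.

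(b) By (a), both $g(R+s-1)$ and $g(R+s-k)$ are at least $N$. Hence
\[N-g(R)\leq(s-1)\left(R-k+\tfrac s2\right)\quad\text{and}\quad N-g(R)\leq(k-s)\left(\tfrac{k-s-1}2-R+k\right).\]
Averaging these with weights $\frac{k-s}{k-1}$ and $\frac{s-1}{k-1}$ gives $N-g(R)\leq(s-1)\frac{k-s}2$. Averaging this with the first inequality gives $N-g(R)\leq(s-1)(\frac R2-\frac k4)$.

(c) If $R\geq\min\{n,3k/2\}$ then $R-k\geq\max\{d,1\}$, so the last term of $g(R)$ exceeds $\binom d2$. For $R=0$ and $R=1$ this term is $\binom k2$ and $\binom{k-1}2$ respectively, while $d\leq k/2$.
\end{proof}

The next three lemmas are standard facts about connectivity, which we prove in the form needed. A \emph{separation} of a graph is a partition $(A,S,B)$ of its vertex set into three possibly empty parts, with no edge between $A$ and $B$.

\begin{lemma}\label{lem:uncross}
Let $(A_j,S_j,B_j)$, for $1\leq j\leq p$, be separations of a $k$-connected graph, and let $\ell(w):=|\{j:w\in S_j\}|$. Then there are vertex sets $Z_1,\dots,Z_p$ such that:
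\begin{itemize}
\item each vertex $w$ lies in exactly $\ell(w)$ of these sets, and their indices are consecutive;
\item each $Z_i$ has at least $k$ vertices, or contains every vertex that is in no $A_j$, or contains every vertex that is in no $B_j$.
\end{itemize}
\end{lemma}

\begin{proof}
Say $w$ is in $a(w)$ of the sets $A_j$ and in $b(w)$ of the sets $B_j$. Let $Z_i:=\{w:b(w)<i\leq p-a(w)\}$. The first property is immediate. The complement of $Z_i$ is the union of $U:=\{w:a(w)>p-i\}$ and $U':=\{w:b(w)\geq i\}$. If $w\in U$ and $w'\in U'$ then $a(w)+b(w')>p$, so $w\in A_j$ and $w'\in B_j$ for some $j$. Thus $(U,Z_i,U')$ is a separation, and $|Z_i|\geq k$ unless $U$ or $U'$ is empty. If $U=\emptyset$ then $Z_i$ contains every $w$ with $b(w)=0$. If $U'=\emptyset$ then $Z_i$ contains every $w$ with $a(w)=0$.
\end{proof}

Separators of the following kind are called shredders in \cite{CT}.

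\begin{lemma}\label{lem:three}
Given three vertices $u_1,u_2,u_3$ of a $k$-connected graph $F$, there is at most one set $S$ of $k$ vertices such that $u_1,u_2,u_3$ lie in distinct components of $F-S$.
\end{lemma}

\begin{proof}
Let $S$ and $S'$ be such sets, and let $U_i$ and $U_i'$ be the components of $F-S$ and $F-S'$ containing $u_i$. The set $(S\cap S')\cup(S\cap U_i')\cup(S'\cap U_i)$ separates $U_i\cap U_i'$ from the other two given vertices, so it has size at least $k$. Summing over $i$ gives
$3k\leq3|S\cap S'|+|S\setminus S'|+|S'\setminus S|=2k+|S\cap S'|$. Hence $S=S'$.
\end{proof}

\begin{lemma}\label{lem:full}
Let $X\subseteq V(\Gamma)$. If a line $L$ has at most $k$ vertices in $X$ and meets a component $A$ of $\Gamma-X$, then every vertex $x$ of $L$ in $X$ has a neighbour in $A$.
\end{lemma}

\begin{proof}
The graph $L-(X\setminus\{x\})$ is connected, so it contains a path from $x$ to $A$. The second vertex of this path is in $A$.
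\end{proof}

We now set up the main count. Let $X\subseteq V(\Gamma)$. A \emph{labelling} for $X$ gives a colour to each component of $\Gamma-X$, and to some of the lines (the \emph{labelled} lines), so that:
\begin{itemize}
\item each vertex of a labelled line is in $X$ or in a component with the colour of that line, and
\item each unlabelled line has at least $k$ vertices in $X$.
\end{itemize}
Call a line \emph{light} if it has fewer than $k$ vertices in $X$, and \emph{heavy} otherwise. A light line meets exactly one component of $\Gamma-X$. The \emph{standard} labelling uses the components themselves as colours, and labels precisely the light lines.

Say a labelling has $R$ labelled rows and $C$ labelled columns, of which $r_i$ and $c_i$ have colour $i$. The \emph{weight} of colour $i$ is $r_i+c_i$, and a colour is \emph{used} if its weight is positive. The labelling is \emph{balanced} if every weight is at most $(R+C+1)/2$. It is \emph{tied} if $R=C$, exactly two colours are used, and they have equal weight. It is \emph{good} if it is balanced and not tied. A \emph{corner} is the common vertex of a labelled row and a labelled column of different colours. Every corner is in $X$, and the number of corners is $\kappa:=RC-\sum_ir_ic_i$. Finally, let $\alpha:=\max\{0,\,2\max_ir_i-R\}$.

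\begin{lemma}\label{lem:corners}
Every good labelling with $R\leq C$ satisfies $\kappa\geq\frac R2\max\{C,R+1\}+\binom\alpha2$.
\end{lemma}

\begin{proof}
We may assume that $R\geq1$. Note that if $C=R$, then every weight is at most $R$ and at least three colours are used.

First suppose that $\alpha=0$. Then
\begin{equation}\label{eq:nomajority}
\kappa=\sum_ic_i(R-r_i)\geq RC/2,
\end{equation}
which suffices if $C>R$. If $C=R$, then the weights are majorised by $(R,R-1,1)$. Thus $\sum_ir_ic_i\leq\frac14(R^2+(R-1)^2+1)=\binom R2+\frac12$, and $\kappa\geq R(R+1)/2$ by integrality.

Now suppose that $\alpha=2r_1-R\geq1$. Let $\beta:=2c_1-C$. Balance gives $\alpha+\beta\leq1$. The number of corners on lines of colour $1$ is
\begin{equation}\label{eq:majority}
r_1(C-c_1)+c_1(R-r_1)=(RC-\alpha\beta)/2\geq RC/2+\tbinom\alpha2,
\end{equation}
which suffices if $C>R$. If $C=R$, then $\beta\leq-\alpha$ by parity. The other labelled lines consist of $(R-\alpha)/2$ rows and at least as many columns, and they use at least two colours. Since $K_{a,b}$ is $a$-edge-connected for $a\leq b$, they form at least $(R-\alpha)/2$ further corners. Hence $\kappa\geq(R^2+\alpha^2+R-\alpha)/2$, as required.
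\end{proof}

\begin{lemma}\label{lem:count}
If $X$ has a good labelling, then $|X|\geq N$. If moreover $|X|=N$ and $R\leq C$, then:
\begin{enumerate}
\item[(i)] $g(R)=N$ and $1\leq R<n$, and $n-R$ is congruent to $0$ or $1$ modulo $k$;
\item[(ii)] there are exactly $n-R$ unlabelled rows, each has exactly $k$ vertices in $X$, every vertex of $X$ on a labelled row is a corner, and $\kappa=R(R+1)/2$;
\item[(iii)] either $C=R$ and at least three colours are used, or $C=R+1$ and exactly two colours are used, with $|r_1-r_2|\leq1$ and $|c_1-c_2|\leq1$.
\end{enumerate}
The same holds with rows and columns interchanged.
\end{lemma}

\begin{proof}
By symmetry, assume that $e:=C-R\geq0$. Define $s$ and $\nu$ as in Lemma~\ref{lem:g}. There are at least $n-R$ unlabelled rows, and they contain no corners. By Lemma~\ref{lem:corners},
\begin{equation}\label{eq:basic}
|X|\geq\kappa+k(n-R)\geq g(R)+\max\{e-1,0\}\tfrac R2+\tbinom\alpha2 .
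\end{equation}
So $|X|\geq N$ if $s\leq1$. Suppose that $s\geq2$, and thus $k\geq3$. We prove that $|X|>N$. This follows from \eqref{eq:basic} if $R\geq\min\{n,3k/2\}$, by Lemma~\ref{lem:g}(c). It also follows if $\alpha>k/2$, since then $\binom\alpha2>\binom d2$ while $g(R)\geq kn-\binom k2$. So assume that $R<\min\{n,3k/2\}$ and $\alpha\leq k/2$.

We split the colours into two groups. If some $r_i$ exceeds $\frac R2-\frac k4$, then colour $i$ alone is the first group. Otherwise every $r_i$ is less than $k/2$, and we add colours to the first group one at a time until it has more than $\frac R2-\frac k4$ labelled rows; it then has fewer than $\frac R2+\frac k4$. Let $y$ be the smaller of the numbers of labelled rows in the two groups. In both cases $y\geq\frac R2-\frac k4$, with equality only if $\alpha=k/2$. Let $\mu:=\min\{k-s,y\}$. We claim that
\begin{equation}\label{eq:waste}
|X|\geq\kappa+k(n-R)+\max\{s-e,0\}\,\mu .
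\end{equation}

To prove this, we may assume that $s>e$. Write $n-R=kq+s$. Choose a set $M$ of $n-R$ vertices of $H$ whose rows are unlabelled, and choose $n-C=kq+s-e$ unlabelled columns. Each chosen column defines a separation of $H$, whose parts are given by the first group of colours, by $X$, and by the second group. Apply Lemma~\ref{lem:uncross} to these separations. The row $G_w$ has $\ell(w)$ vertices of $X$ on chosen columns, and none of them is a corner. Hence
\[|X|\geq\kappa+k(n-R)+\sum_{w\notin M}\ell(w)+\sum_{w\in M}\max\{\ell(w)-k,0\}.\]
Divide the sets $Z_j$ into $k$ classes according to $j$ modulo $k$. Call an occurrence of $w$ in $Z_j$ \emph{wasted} unless $w\in M$ and this is the first occurrence of $w$ in that class. Since $w$ occurs in $\ell(w)$ consecutive sets, the two sums above count exactly the wasted occurrences. There are $s-e$ classes with $q+1$ sets. Consider one of them. If all its sets have size at least $k$, then it has at least $k(q+1)-|M|=k-s$ wasted occurrences. Otherwise one of its sets contains every $w$ whose row is labelled with a colour from one particular group, which gives at least $y$ wasted occurrences. This proves \eqref{eq:waste}.

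Since $0\leq\mu\leq R/2$, Lemma~\ref{lem:corners} and \eqref{eq:waste} give
\[|X|\geq g(R)+\tbinom\alpha2+(s-1)\mu .\]
Now $\mu\geq\nu$, and this is strict unless $\alpha=k/2$, in which case $\alpha\geq2$. Thus $|X|>N$ by Lemma~\ref{lem:g}(b).

Finally, suppose that $|X|=N$. Then $s\leq1$ and $g(R)=N$, and (i) follows from Lemma~\ref{lem:g}(c). Equality in \eqref{eq:basic} gives (ii), as well as $e\leq1$ and $\alpha\leq1$. If $e=0$ then (iii) holds because the labelling is good. Let $e=1$, so that $\kappa=RC/2$. If $\alpha=0$, then equality in \eqref{eq:nomajority} gives $r_i=R/2$ whenever $c_i>0$. For such $i$, balance gives $c_i\leq R/2+1<C$, and (iii) follows. If $\alpha=1$, then equality in \eqref{eq:majority} gives $\beta=0$, and the remaining $(R-1)/2$ labelled rows and $(R+1)/2$ labelled columns form no corner among themselves. So they all have the same colour, and again (iii) follows.
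\end{proof}

Next we find a bag to which Lemma~\ref{lem:count} applies. A component $A$ of $\Gamma-X$ is \emph{full} if every vertex of $X$ has a neighbour in $A$. Let $\phi_X(A)$ be the number of light lines that meet $A$, minus the number of light lines that do not. Thus the standard labelling is unbalanced if and only if $\phi_X(A)\geq2$ for some $A$.

\begin{lemma}\label{lem:bag}
If $\tw\Gamma<N$, then there is a set $X$ of $\tw\Gamma+1$ vertices such that $\Gamma-X$ has no full component, and one of the following holds:
\begin{enumerate}
\item[(I)] the standard labelling for $X$ is good;
\item[(II)] there is a component $A$ of $\Gamma-X$ with $\phi_X(A)\in\{0,2\}$, and a vertex $x\in X$, such that both lines through $x$ avoid $A$ and have exactly $k$ vertices in $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a tree decomposition of $\Gamma$ as in Theorem~\ref{thm:smooth}, and root the tree. Consider an edge of the tree, and let $S$ be the intersection of its two bags. Each component of $\Gamma-S$ lies on one side of this edge. Since $|S|<N$, Lemma~\ref{lem:count} shows that the standard labelling for $S$ is unbalanced or tied. If it is unbalanced, orient the edge towards the component $B$ with $\phi_S(B)\geq2$. If it is tied and the two used components are on the same side, orient the edge towards them. Otherwise orient the edge away from the root.

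Some node $t$ has all its edges oriented towards it. Let $X$ be its bag. Each component $A$ of $\Gamma-X$ lies beyond one edge at $t$, and is a component of $\Gamma-S$, where $S=X\setminus\{x\}$ is the set associated with that edge. In particular, $A$ is not full. The orientation gives $\phi_S(A)\leq-2$, with at most one exception: one component beyond the edge from $t$ to its parent may have $\phi_S(A)=0$.

In passing from $S$ to $X$, the lines that cease to be light are the lines through $x$ with exactly $k$ vertices in $X$. Say there are $\delta\leq2$ of them. They avoid $A$, since they meet only the component of $\Gamma-S$ containing $x$. Thus $\phi_X(A)=\phi_S(A)+\delta$.

If the standard labelling for $X$ is unbalanced, then some $A$ has $\phi_X(A)\geq2$, which forces $\delta=2$ and $\phi_X(A)=2$. If it is tied, then two components have $\phi_X(A)=0$. One of them has $\phi_S(A)\leq-2$, and again $\delta=2$. So (II) holds whenever (I) fails.
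\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Assume that $\tw\Gamma<N$, and let $X$ be given by Lemma~\ref{lem:bag}. In outcome (II), colour $A$ red and every other component blue. Label the light lines accordingly, and also label one of the two lines through $x$ blue. The two weights differ by $\phi_X(A)-1=\pm1$, so either choice of line gives a good labelling. Thus in both outcomes $|X|\geq N$ by Lemma~\ref{lem:count}. Hence $|X|=N$ and $\tw\Gamma=N-1$.

It remains to prove that $(k,n)$ is exceptional. Below, (i)--(iii) refer to Lemma~\ref{lem:count}. The \emph{trace} of a line is the set of its vertices in $X$, regarded as a subset of $V(G)$ for a row and of $V(H)$ for a column.

\smallskip\noindent\textbf{Case 1.} Outcome (I) holds and $C=R$.

By (ii) and its transpose, there are $m:=n-R\geq1$ heavy rows and $m$ heavy columns, all with traces of size $k$, and each heavy line meets each crossing light line outside $X$. By (iii), at least three colours are used, so $R\geq2$. We claim that all heavy rows have the same trace, or all heavy columns do.

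If the light columns, or the light rows, use three or more colours, then the claim follows from Lemma~\ref{lem:three}. Otherwise at most one colour is used on both a row and a column. Its weight is at most $R$, so $R(R+1)/2=\kappa\geq3R^2/4$. Thus $R=2$ and $\kappa=3$. So there are three distinct components $A,B,B'$ such that the light columns $H_a$ and $H_z$ have colours $A$ and $B'$, and the light rows have colours $A$ and $B$. Let $G_b$ be the light row of colour $B$. Since $k\geq2$, some neighbour $w$ of $b$ has a heavy row. Now $(a,w)\in A$ and $(z,w)\in B'$, so $a$ and $z$ are not adjacent. If $v$ is a neighbour of $a$ or $z$, then $H_v$ is heavy, so $(v,b)\in B$. Then $(v,w)$ has neighbours in two components, and is therefore in $X$. Since $G$ has minimum degree at least $k$, the neighbourhoods of $a$ and $z$ both equal the trace of $G_w$. The trace of every heavy row separates $a$ from $z$, so it equals this same set. The claim follows.

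Say the heavy rows have a common trace. A column in this trace is heavy, and its own trace consists of the $m$ heavy rows. Hence $m=k$ and $n=k+R$. By (i) and Lemma~\ref{lem:g}(a), we have $R\leq k$. So $d=\min\{R,k-R\}$, and $g(R)=N$ says that $\binom{k-R}2=\binom d2$. Since $R\geq2$, this forces $R\geq k/2$. Thus $(k,n)$ is exceptional.

\smallskip\noindent\textbf{Case 2.} Outcome (I) holds and $C\neq R$.

By symmetry and (iii), we may assume that $C=R+1$. Exactly two components $A$ and $B$ are used. There are $m:=n-R$ heavy rows, each with exactly $k$ vertices in $X$, and there are at least $m-1$ heavy columns. By Lemma~\ref{lem:full}, every corner has neighbours in both $A$ and $B$. Since $A$ is not full, some $x_A\in X$ has no neighbour in $A$. By (ii), $x_A$ lies on a heavy row $\rho_A$, which avoids $A$ by Lemma~\ref{lem:full}. Thus $\rho_A$ meets every light column of colour $A$ in a vertex of $X$. Define $\rho_B$ in the same way.

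Suppose that $R=1$. Then $k=2$ by Lemma~\ref{lem:g}(c). Say the light row has colour $A$. The light column of colour $B$ contains a corner and a vertex of $\rho_B$ in $X$, which contradicts its being light. Thus $R\geq2$, and by (iii) both colours are used on rows. By (ii), each heavy column meets each light row outside $X$. In particular it meets both $A$ and $B$. By (i), $m$ is congruent to $0$ or $1$ modulo $k$.

Suppose that $m=kq$. Apply Lemma~\ref{lem:uncross} to $kq-1$ heavy columns, each partitioned into its part in $A$, its part in $X$, and the rest. If $G_w$ is light then $\ell(w)=0$, so $w$ is in no $Z_i$. Since light rows of both colours exist, every $Z_i$ has at least $k$ vertices. Also $\ell(w)\leq k$ for all $w$. So for $1\leq i\leq k-1$, the sets $Z_i,Z_{i+k},\dots,Z_{i+k(q-1)}$ are disjoint, and therefore cover all $kq$ vertices $w$ with $G_w$ heavy. Hence $\ell(w)\geq k-1$ for each such $w$, and each heavy row has at most one vertex of $X$ on light columns. But $C\geq3$, so $\rho_A$ or $\rho_B$ has at least two. This is a contradiction.

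Thus $m\equiv1\pmod k$, and $C\geq k$ by Lemma~\ref{lem:g}(a). The heavy rows contain exactly $km$ vertices of $X$. At least $k(m-1)$ of these are on heavy columns, and we have found $C$ more on light columns. Hence $C=k$, there are exactly $m-1=n-k$ heavy columns, each has exactly $k$ vertices in $X$, and each light column has just one vertex of $X$ on a heavy row. By Lemma~\ref{lem:full}, the column through $x_A$ avoids $A$, so it is a light column of colour $B$. Therefore $\rho_A=\rho_B$. This row avoids $A\cup B$, and its $k$ vertices in $X$ are all on light columns. So the trace of every heavy column separates the same three vertices of $H$ from one another, namely those given by $\rho_A$ and by one light row of each colour. By Lemma~\ref{lem:three}, the $n-k$ heavy columns have a common trace. A row in this trace has at least $n-k$ vertices in $X$, so $n-k\leq k$. Since $n-k$ is a positive multiple of $k$, we get $n=2k$, and $(k,n)$ is exceptional.

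\smallskip\noindent\textbf{Case 3.} Outcome (II) holds.

We have two good red--blue labellings, each with an odd number of labelled lines. By (iii), in each of them the numbers of labelled rows and labelled columns differ by exactly one. So the number of light rows equals the number of light columns; call it $R$. Apply (ii) to the labelling with the extra column, and its transpose to the labelling with the extra row. This shows that $G$ and $H$ have exactly $n$ vertices and that every heavy line has exactly $k$ vertices in $X$. It also shows that a light line meets $X$ only where it crosses a light line of the other colour, or, if it is red, a line through $x$. By (iii), the numbers of red and blue light rows differ by at most one, and this remains true after a blue row is added. So there are $\lfloor R/2\rfloor$ blue light rows, and likewise $\lfloor R/2\rfloor$ blue light columns.

Suppose that $R\geq2$. Blue light rows and blue light columns exist and cross outside $X$, so they all meet one component $B$. Each heavy line crosses a blue light line outside $X$, and so also meets $B$. Every vertex of $X$ is on a heavy line or a blue light line. By Lemma~\ref{lem:full}, $B$ is full, which is a contradiction.

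Thus $R=1$, and $k=2$ by (i) and Lemma~\ref{lem:g}(c). Let $H_a$ and $G_{a'}$ be the light lines, both red, and let $x=(b,b')$. The only vertices of $X$ on $H_a$, $H_b$, $G_{a'}$ and $G_{b'}$ are $(a,b')$, $(b,a')$ and $(b,b')$. Call the vertices of $G-\{a,b\}$ and $H-\{a',b'\}$, and their lines, \emph{inner}. For inner $w\in V(H)$, the vertex $(a,w)$ is red and $(b,w)$ is blue, so the trace of $G_w$ separates $a$ from $b$. Let $P_1$ and $P_2$ be internally disjoint $ab$-paths in $G$. The trace of each of the $n-2$ inner rows has exactly one vertex in the interior of each $P_i$, and each inner vertex of $G$ is in exactly two of these traces. So each $P_i$ has $(n-2)/2$ interior vertices, and together they cover $G$. Define $a'b'$-paths $Q_1$ and $Q_2$ in $H$ in the same way.

Suppose that $n\neq4$, so that each path has at least two interior vertices. Fix $i,j\in\{1,2\}$. Let $u,v,b$ be the last three vertices of $P_i$, and let $w$ be the neighbour of $b'$ on $Q_j$. If $(v,w)\in X$, then the copy of $P_i$ in $G_w$ joins $(a,w)$ to $(u,w)$ outside $X$. Then $(u,w)\in A$ and so $(u,b')\in A$, although $G_{b'}$ avoids $A$. Hence $(v,w)\notin X$. This vertex links the interior of $P_i$ in $G_{b'}$ to the interior of $Q_j$ in $H_b$. As this holds for all $i$ and $j$, one component of $\Gamma-X$ contains all four of these interiors. It meets $G_{b'}$ and every column other than $H_a$, so it is full by Lemma~\ref{lem:full}. This contradiction shows that $(k,n)=(2,4)$, which is exceptional.
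\end{proof}

We now show that the bound is attained, allowing $k=1$ again. Let $P_n^k$ be the graph on $I:=\{0,\dots,n-1\}$ in which distinct vertices are adjacent if they differ by at most $k$. This graph is $k$-connected. Wood \cite{Wood} used it to show that his bound is asymptotically tight, by proving that $\tw{\CP{P_n^k}{P_n^k}}\leq kn$. A different ordering of the vertices gives the following.

\begin{theorem}\label{thm:path}
For all $n>k\geq1$, the graph \CP{P_n^k}{P_n^k} has a path decomposition with bags of size at most $N+1$.
\end{theorem}

\begin{proof}
Choose $D\in\{k-d,k+d\}$ with $D\equiv n\pmod k$, and write $n=kq+D$, where $q\geq0$. Note that $N=g(D)$ if $D\leq k$, and $N=g(D-1)$ if $D>k$. Let $r:=\lfloor D/2\rfloor$ and $r':=\lceil D/2\rceil$, so that $r'\leq k$. Write each integer $x$ as $r+kj+i$ with $0\leq i<k$, and say that $x$ is in \emph{band} $j$. Then $I$ consists of $r$ elements of band $-1$, all of bands $0,\dots,q-1$, and $r'$ elements of band $q$. Define
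\[\tau(x,y):=k(y+kj)+i .\]
This function is increasing in each coordinate, and $\tau(x+k,y)=\tau(x,y+k)=\tau(x,y)+k^2$. So the values of $\tau$ at adjacent vertices differ by at most $k^2$. For $t\in\Z$, let
\[X_t:=\{(x,y)\in I^2:t\leq\tau(x,y)<t+k^2\},\]
and let $t_0:=k(r'+k(q-1))$.

First we prove that $|X_t|\leq N$ for all $t\leq t_0$. For each $y$, the integers $x$ with $t\leq\tau(x,y)<t+k^2$ form an interval $J_y$ of $k$ integers, and $J_{y+k}=J_y-k$. Partition $I$ into residue classes modulo $k$. For such a class $Y$, the union $J_Y:=\bigcup_{y\in Y}J_y$ is an interval of $k|Y|$ integers, and $|X_t|=\sum_Y|J_Y\cap I|$. Each $J_y$ is a band unless $y\equiv\lfloor t/k\rfloor\pmod k$; call the class of these $y$ \emph{special}. Call $Y$ \emph{deep} if $J_Y$ meets band $q$ or a later band. In this case some $y\in Y$ satisfies $k(y+kq)<t_0+k^2$, that is, $y<r'$. So at most $r'$ classes are deep. Write $|J_Y\cap I|=kq+z_Y$. Then:
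\begin{itemize}
\item $z_Y\leq D=r+r'$ and $z_Y\leq k(|Y|-q)$ for every $Y$;
\item $z_Y\leq r$ if $Y$ is not deep;
\item $z_Y\leq r'$ if $|Y|=q+1$ and $Y$ is not special.
\end{itemize}
Suppose that $D\leq k$. Then $D$ classes have size $q+1$, and the others have size $q$ and so have $z_Y\leq0$. Allow $r$ for each class of size $q+1$, a further $r'-r$ for each deep class, and a further $r$ for the special class. This gives
\[\sum_Yz_Y\leq Dr+r'(r'-r)+r=D(D+1)/2,\]
so $|X_t|\leq g(D)=N$. Now suppose that $D=k+d>k$. Then $d$ classes have size $q+2$, and the others have size $q+1$. Allow $r$ for each class, a further $r$ for each class of size $q+2$, a further $r'-r$ for each deep class, and a further $k-r'$ for the special class. This gives
\[\sum_Yz_Y\leq Dr+r'(r'-r)+k-r'=k+D(D-1)/2,\]
so $|X_t|\leq g(D-1)=N$.

Next we pass from $X_t$ to $X_{t+1}$. We must delete the set $L$ of vertices with $\tau=t$, and insert the set $L'$ of vertices with $\tau=t+k^2$. These sets are consecutive antidiagonals of the rectangular grid induced by fixing both coordinates modulo $k$. So $L\cup L'$, if non-empty, induces a path that alternates between $L$ and $L'$. Walk along this path, starting from an end in $L$ if there is one. Insert each vertex of $L'$ on reaching it, and delete each vertex of $L$ as soon as its neighbours on the path have been inserted. If the walk starts in $L$, then each intermediate bag has at most $|X_t|+1$ vertices. Otherwise $|X_{t+1}|=|X_t|+1$, and each intermediate bag has at most $|X_{t+1}|+1$ vertices. Start with $t$ so small that $X_t=\emptyset$, and stop at $t_0$. We obtain a path decomposition of the subgraph induced by $\{\tau<t_0+k^2\}$, with bags of size at most $N+1$ and with last bag $X_{t_0}$.

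Finally, let $h(x,y):=\lfloor(x-r)/k\rfloor+\lfloor(y-r')/k\rfloor-(q-1)$. The sets $\{\tau<t_0\}$, $X_{t_0}$ and $\{\tau\geq t_0+k^2\}$ form a separation, and they are the sets on which $h$ is negative, zero and positive respectively. The automorphism $(x,y)\mapsto(n-1-y,n-1-x)$ changes the sign of $h$. So our decomposition, followed by its image in reverse order, is a path decomposition of the whole graph.
\end{proof}

In the exceptional range a different factor saves one more vertex. Together with Theorem~\ref{thm:path}, the next result completes the proof of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:split}
Let $(k,n)$ be exceptional, and let $G$ be the complete join of a clique $U$ of size $k$ and an independent set $Y$ of size $n-k$. Then $G$ is $k$-connected and $\tw{\CP GG}\leq N-1$.
\end{theorem}

\begin{proof}
Clearly $G$ is $k$-connected. Let $D:=n-k$. Then $D\geq2$ and $d=k-D$, so $N=g(D)=k^2+D(D+1)/2$. Since $K_D=P_D^{D-1}$, Theorem~\ref{thm:path} gives a decomposition of \CP{K_D}{K_D}, on the vertex set $Y\times Y$, with bags of size at most $D(D+1)/2$. Add $U\times U$ to every bag.

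The remaining vertices of \CP GG form the cliques $\{y\}\times U$ and $U\times\{y\}$ for $y\in Y$, and no edge joins two of these cliques. Let $U=\{u_1,\dots,u_k\}$. The neighbours of $(y,u_i)$ outside its clique are in $\{y\}\times Y$ or $U\times\{u_i\}$. Some bag contains $\{y\}\times Y$, because this set is a clique of \CP{K_D}{K_D}. Attach to that bag a path of new bags
\[\big(\{y\}\times(Y\cup\{u_1,\dots,u_i\})\big)\cup\big(U\times\{u_i,\dots,u_k\}\big),\qquad i=1,\dots,k .\]
Each has at most $k^2+D+1\leq N$ vertices. Treating the cliques $U\times\{y\}$ symmetrically gives a tree decomposition of \CP GG with bags of size at most $N$.
\end{proof}

We finish with some examples. Theorems~\ref{thm:main} and~\ref{thm:path} show that $\tw{\CP{P_n^k}{P_n^k}}=N$ whenever $(k,n)$ is not exceptional. For $k=1$ this is the planar grid, and for $n=k+1$ it is Lucena's formula $\tw{\CP{K_n}{K_n}}=\binom{n+1}2-1$. For $k=2$, Theorem~\ref{thm:main} says that the product of any two $2$-connected graphs with at least $n\geq5$ vertices has treewidth at least $2n-1$. Since $P_n^2$ contains $C_n$, we recover the theorem of Gima et al.\ \cite{Gima} that $\tw{\CP{C_n}{C_n}}=2n-1$ for $n\geq5$. The anomalous value $\tw{\CP{C_4}{C_4}}=6$ from \cite{KOO} is the first instance of the exceptional range. We have not determined the corresponding minimum when the two factors have different prescribed orders or connectivities.

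\end{document}
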